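\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\coh}{\operatorname{coh}}

\begin{document}
\title{Gauge Groups of Non-Spatial E$_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every E$_0$-semigroup $\alpha$ there is an E$_0$-semigroup $\beta$ such that $\alpha\otimes\beta$ is of type III and has exactly the same local cocycles as $\alpha$. Hence every gauge group is the gauge group of a non-spatial E$_0$-semigroup, and there are uncountably many E$_0$-semigroups of type III whose only local cocycles are scalars.

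We also show that every second countable locally compact group, and every closed subgroup of the infinite symmetric group, is the gauge group modulo scalars of an E$_0$-semigroup of type III. The orthogonal group of an infinite-dimensional real Hilbert space does not arise in this way from an E$_0$-semigroup of any type.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

An E$_0$-semigroup is a continuous semigroup $\{\alpha_t:t\geq0\}$ of normal unital $*$-endomorphisms of $\BB(\frakH)$, where $\frakH$ is a separable Hilbert space. Arveson \cite{A1,A2} showed that its cocycle conjugacy class is encoded by a product system of Hilbert spaces. A unit is a continuous semigroup of isometries $U(t)$ with $\alpha_t(A)U(t)=U(t)A$. The E$_0$-semigroup is of type I if its units generate the product system, of type II if it has units which do not generate, and of type III, or non-spatial, if it has no units. The first example of type III is due to Powers \cite{P1}. Further families were found by Tsirelson \cite{T2}, Izumi and Srinivasan \cite{IS1,IS2}, and Floricel \cite{Fl}.

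A local cocycle of $\alpha$ is a strongly continuous family of operators $C(t)\in\alpha_t(\BB(\frakH))'$ with $C(0)=I$ and $C(s+t)=C(s)\alpha_s(C(t))$. The positive contractive local cocycles describe the completely positive semigroups dominated by $\alpha$ (see \cite{Bh,P2}). The unitary ones form the gauge group, which is the automorphism group of the product system. It always contains the scalar cocycles $e^{i\lambda t}I$, and we call the quotient by these the reduced gauge group.

For type I, the gauge group was computed by Arveson \cite{A1,A2} and the contractive local cocycles by Bhat \cite{Bh}. For families of type II$_0$, gauge groups were computed by Alevras, Powers and Price \cite{APP} and by Jankowski and Markiewicz \cite{JM}. Markiewicz and Powers \cite{MP} and Tsirelson \cite{T3} discovered that in type II$_1$ the gauge group can act on the units with less transitivity than in type I. All of this work starts from a unit. The lack of information on gauge groups in the non-spatial case is pointed out in \cite{A3} and in \cite{MP}, and Izumi \cite{Iz} posed their computation as a problem for the two main families then known. We know of no published example, of any type, of an E$_0$-semigroup of proper endomorphisms whose gauge group has been shown to consist of scalars.

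The aim of this paper is to find out which gauge groups occur in type III. The answer is that all of them do. Our main result, Theorem~\ref{thm:main}, says that \emph{for every E$_0$-semigroup $\alpha$ there is an E$_0$-semigroup $\beta$ such that $\alpha\otimes\beta$ is of type III and every local cocycle of $\alpha\otimes\beta$ has the form $C(t)\otimes I$.} One $\beta$ can be made to serve for countably many $\alpha$, and then tensoring with $\beta$ does not merge any of their cocycle conjugacy classes. Taking $\alpha$ trivial, we obtain \emph{E$_0$-semigroups of type III all of whose local cocycles are scalar}.

The construction can be carried out in the presence of a group action. In this way we prove that \emph{every second countable locally compact group, and every closed subgroup of the infinite symmetric group, is the reduced gauge group of an E$_0$-semigroup of type III} (Theorem~\ref{thm:groups}). Some hypothesis on the group is needed, even among closed subgroups of the unitary group: \emph{the infinite-dimensional orthogonal group is not the reduced gauge group of any E$_0$-semigroup} (Theorem~\ref{thm:orth}).

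We obtain the product system of $\beta$ as a limit of Fock systems, joined by isometries which are multiplicative only up to summable errors. Each isometry is composed of three maps. The first adds a dense background of new particles, the second replaces every particle by a small cluster, and the third surrounds every particle with a small and very intense cloud. The role usually played by a unit is taken over by the unitaries which permute subintervals of time. These commute with every local cocycle, and they can detect a cloud while hardly disturbing the product system of $\alpha$.

Several ingredients have precedents. Infinitely many particles accumulating in finite time are the source of the examples in \cite{T1} and \cite{MP}. Unions of many short intervals were used by Tsirelson \cite{T2} to distinguish product systems, and the exchange of two adjacent intervals was studied by Liebscher \cite{Li}. Inductive limits over finer and finer time scales appear in the work of Tsirelson and Vershik \cite{TV}. Limits along asymptotically multiplicative maps are familiar from Blackadar and Kirchberg \cite{BK}, and the way we choose each step after the preceding ones follows Anosov and Katok \cite{AK}. Recovering a group from tensor powers of its regular representation is the idea behind Tatsuuma duality \cite{Ta}.

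Section~\ref{sec:back} fixes notation. Section~\ref{sec:maps} introduces the three maps and determines their effect on cocycles. The limit is constructed in Section~\ref{sec:limit}, and its local cocycles are computed in Section~\ref{sec:cocycles}. The last section collects the consequences and says what remains open.

\section{Background, Notation and Definitions}\label{sec:back}

Hilbert spaces are separable, inner products are linear in the second variable, and E$_0$-semigroups act on infinite-dimensional spaces.

A \emph{product system} $F$ is a measurable field of Hilbert spaces $F_t$, $t>0$, with a measurable and associative family of unitaries $U_{s,t}:F_s\otimes F_t\to F_{s+t}$. We often suppress $U_{s,t}$. We admit the trivial system $F_t=\CC$. The product system of an E$_0$-semigroup $\alpha$ is
$$
F_t=\{x\in\BB(\frakH):\alpha_t(A)x=xA\text{ for all }A\in\BB(\frakH)\},
$$
with inner product given by $x^*y=(x,y)I$ and with operator multiplication as product.

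\begin{definition}
A \emph{morphism} $C:F\to F'$ is a measurable family of bounded operators $C_t:F_t\to F'_t$ with $C_{s+t}=C_s\otimes C_t$. It is an \emph{isomorphism} if every $C_t$ is unitary.
\end{definition}

If one $C_t$ vanishes, then all do. Otherwise $\|C_t\|$ is positive, measurable and multiplicative, so it equals $e^{at}$ for some real $a$. Thus every morphism becomes contractive after rescaling.

We use the following results of Arveson \cite{A2}. Every product system is that of an E$_0$-semigroup, and two E$_0$-semigroups are cocycle conjugate if and only if their product systems are isomorphic. Tensor products of E$_0$-semigroups correspond to tensor products of product systems. Left multiplication identifies $\alpha_t(\BB(\frakH))'$ with $\BB(F_t)$. Under this identification local cocycles become morphisms $F\to F$, and the gauge group becomes the automorphism group of $F$.

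If $\theta$ is an automorphism and $\theta_1$ is scalar, then every $\theta_t$ is scalar, because $\theta_1=\theta_t\otimes\theta_{1-t}$ for $t<1$. Hence the reduced gauge group embeds in the projective unitary group of $F_1$, and we give it the relative topology. Since $F_t$ is a tensor factor of a tensor power of $F_1$, the map $\theta\mapsto\theta_t\otimes\overline{\theta_t}$ is a continuous unitary representation of the reduced gauge group for every $t$.

\begin{lemma}\label{lem:rational}
Suppose $C:F\otimes E\to F'\otimes E$ is a morphism and $C_t\in\BB(F_t,F'_t)\otimes I$ for all rational $t$. Then $C=b\otimes I$ for a morphism $b:F\to F'$.
\end{lemma}

\begin{proof}
We may assume $C\neq0$. Given $t$, take a rational $q>t$, and slice the identity $C_q=C_t\otimes C_{q-t}$ by a normal functional which does not vanish on $C_{q-t}$. This gives $C_t=b_t\otimes I$. The family $b$ inherits measurability and multiplicativity from $C$.
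\end{proof}

Suppose $t=t_1+\dots+t_r$ with $t_i\geq0$, and put $F_0=\CC$. Permuting the factors of $F_t=F_{t_1}\otimes\dots\otimes F_{t_r}$ and multiplying them in the new order defines a unitary operator on $F_t$. We call it an \emph{interval exchange}. The case $r=2$ of the next lemma is in \cite{Li}.

\begin{lemma}\label{lem:exchange}
For fixed $t$ and a fixed permutation, the interval exchange depends strongly continuously on $(t_1,\dots,t_r)$ in the closed simplex.
\end{lemma}

\begin{proof}
Realize $F$ as the product system of $\alpha$, and fix a unit vector $\omega\in\frakH$. For $h\in\frakH$ and $s\geq0$ define
$$
x_s(h)\eta=\alpha_s(|\eta\rangle\langle\omega|)h,\qquad\eta\in\frakH .
$$
Then $x_s(h)\in F_s$, $\|x_s(h)\|\leq\|h\|$, and $s\mapsto x_s(h)$ is strongly continuous. Every $x\in F_s$ equals $x_s(x\omega)$. The norm of $y\in F_t$ is $\|y\omega\|$. So the products $x_{t_1}(h_1)\cdots x_{t_r}(h_r)$ are total in $F_t$ for each choice of the $t_i$, and they depend continuously on the $t_i$. The interval exchange takes them to the permuted products, which are continuous for the same reason.
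\end{proof}

We realize Fock spaces as spaces of functions of finite configurations. For a Hilbert space $K$ and $0<t\leq\infty$ put
$$
\Gamma_t(K)=\bigoplus_{n\geq0}L^2(\Delta_n(t);K^{\otimes n}),\qquad
\Delta_n(t)=\{0<x_1<\dots<x_n<t\}.
$$
We think of $Z=\{x_1,\dots,x_n\}$ as a configuration of particles with internal space $K$. Concatenation of configurations makes $\Gamma(K)=\{\Gamma_t(K)\}$ a product system, and interval exchanges act by moving the particles. We write $p_t$ for the projection of $\Gamma_\infty(K)$ onto its subspace $\Gamma_t(K)$, and $P_t$ for the projection onto the vacuum $\Omega\in\Gamma_t(K)$. For a contraction $c$ on $K$, the operator $\Gamma_t(c)$ acts as $c^{\otimes n}$ on $n$ particles. It depends weakly continuously on $c$.

As usual $\Gamma(K\oplus K')=\Gamma(K)\otimes\Gamma(K')$. For $f\in L^2(0,t)$ let $\coh(f)\in\Gamma_t(\CC)$ be the normalized exponential vector. These vectors factorize over disjoint intervals, and
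\begin{equation}\label{eq:coh}
|(\coh(f),\coh(f'))|=e^{-\|f-f'\|^2/2},\qquad
(\coh(f),\Gamma_t(w)\coh(f))=e^{(w-1)\|f\|^2}
\end{equation}
for $w\in\CC$ with $|w|\leq1$.

\section{Almost Multiplicative Maps Between Fock Systems}\label{sec:maps}

In this section $F$ and $F'$ are fixed product systems. For a product system $D$, let $\cA(D)$ be the set of all families of contractions
$$
C_t:F_t\otimes D_t\to F'_t\otimes D_t
$$
indexed by the positive \emph{rational} numbers. It is compact and metrizable in the product of the weak operator topologies. Let $\cM(D)$ be the set of $C\in\cA(D)$ with $C_{s+t}=C_s\otimes C_t$. This set is closed, because the tensor product of contractions is jointly weakly continuous. Every $C\in\cM(D)$ intertwines the interval exchanges with rational lengths. Note that $\cM(\CC)$ consists of the multiplicative families of contractions from $F$ to $F'$.

\begin{definition}
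A \emph{transfer} $J:D\to D'$ is a family of isometries $J_t:D_t\to D'_t$, $t>0$. Its \emph{defect} is
$$
\partial_{s,t}J=J_{s+t}U_{s,t}-U'_{s,t}(J_s\otimes J_t).
$$
It induces the continuous map $J^\#:\cA(D')\to\cA(D)$ given by $(J^\#C)_t=(I\otimes J_t)^*C_t(I\otimes J_t)$.
\end{definition}

\begin{lemma}\label{lem:usc}
Suppose $J^n:D\to D^n$ are transfers with $\|(\partial_{s,t}J^n)\xi\|\to0$ for all rational $s,t$ and all $\xi\in D_s\otimes D_t$. If $C^n\in\cM(D^n)$, then every limit point of $(J^n)^\#C^n$ lies in $\cM(D)$.
\end{lemma}

\begin{proof}
Put $B^n=(J^n)^\#C^n$. The matrix coefficient of $B^n_{s+t}-B^n_s\otimes B^n_t$ between unit vectors $\xi'$ and $\xi$ has modulus at most $\|(I\otimes\partial_{s,t}J^n)\xi\|+\|(I\otimes\partial_{s,t}J^n)\xi'\|$, which tends to zero.
\end{proof}

A transfer $J:\Gamma(K)\to\Gamma(K')$ is \emph{regular} if $t\mapsto J_tp_t$ is strongly continuous. A \emph{tolerance} is a pair $(\Phi,\eta)$, where $\eta>0$ and $\Phi$ is a compact set of triples $(s,t,\xi)$ with $s,t>0$ and
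$$
\xi\in\Gamma_s(K)\otimes\Gamma_t(K)\subset\Gamma_\infty(K)\otimes\Gamma_\infty(K).
$$
We say that $J$ \emph{meets} it if $\|(\partial_{s,t}J)\xi\|\leq\eta$ on $\Phi$. For regular $J$, the set $J\Phi$ of triples $(s,t,(J_s\otimes J_t)\xi)$ is again compact. For a composition of transfers we have
\begin{equation}\label{eq:chain}
\partial_{s,t}(J'J)=J'_{s+t}\,\partial_{s,t}J+(\partial_{s,t}J')(J_s\otimes J_t).
\end{equation}

Call a configuration $\{x_1<\dots<x_n\}\subset(0,t)$ \emph{$\eps$-separated} if $x_{i+1}-x_i>2\eps$ for $1\leq i\leq n$, where $x_{n+1}=t$. The empty configuration is separated. Let $Q^\eps_t$ be the projection onto the functions supported on separated configurations. For fixed $n$, the remaining configurations have measure $O(\eps)$, uniformly for bounded $t$. Hence $p_t-Q^\eps_t\to0$ strongly as $\eps\to0$, uniformly for bounded $t$. It follows that for each tolerance there is an $\eps_0>0$ such that the tolerance is met by every transfer which satisfies
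\begin{equation}\label{eq:sep}
(\partial_{s,t}J)(Q^\eps_s\otimes Q^\eps_t)=0\qquad(s,t>0)
\end{equation}
for some $\eps<\eps_0$.

Let $\cF(K)\subset\cM(\Gamma(K))$ be the set of families $b_t\otimes\Gamma_t(c)$, where $b\in\cM(\CC)$ and $c$ is a contraction on $K$. We first characterize this set.

\begin{lemma}\label{lem:structure}
Suppose $C\in\cM(\Gamma(K))$ and $C_t(I\otimes P_t)=(I\otimes P_t)C_t$ for all rational $t$. Then $C\in\cF(K)$.
\end{lemma}

\begin{proof}
By multiplicativity, $C_t$ commutes with the projection onto the configurations which miss a given rational subinterval of $(0,t)$. These countably many sets separate configurations, so $C_t$ commutes with multiplication by every bounded measurable function of the configuration. Its vacuum part is an operator $b_t$, with $b\in\cM(\CC)$. Its one-particle part is a measurable field of contractions
$$
C_t(x):F_t\otimes K\to F'_t\otimes K,\qquad0<x<t.
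$$

We show that this field is almost everywhere constant. Divide $(0,t)$ into $2^l$ equal intervals, and let $C^l_t(x)$ be the average of the field over the interval containing $x$. By martingale convergence, $C^l_t(x)\to C_t(x)$ weakly for almost every $x$. Let $x\neq x'$ be two such points, neither a point of division. Let $\sigma_l$ and $\sigma'_l$ be the interval exchanges on $F_t$ and $F'_t$ which swap the intervals containing $x$ and $x'$. Since $C_t$ intertwines interval exchanges,
$$
C^l_t(x')=(\sigma'_l\otimes I)\,C^l_t(x)\,(\sigma_l\otimes I)^*.
$$
By Lemma~\ref{lem:exchange}, $\sigma_l$ and $\sigma_l'$ tend strongly to $I$. So $C_t(x')=C_t(x)$. Call the common value $b'_t$.

Almost every configuration has, for large $l$, at most one point in each of the $2^l$ intervals, and leaves at least one of them empty. On such configurations $C_t$ is a tensor product of copies of $b_{t/2^l}$ and $b'_{t/2^l}$. If $b=0$, it follows that $C=0$. Otherwise $b_1\neq0$. Placing the particle in either of two adjacent intervals gives
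$$
b'_1\otimes b_t=b'_{1+t}=b_1\otimes b'_t,
$$
where the factor $K$ is written last. Slice by a normal functional $\varphi$ with $\varphi(b_1)=1$, and put $c=(\varphi\otimes\mathrm{id})(b'_1)$. We get $b'_t=b_t\otimes c$. Therefore $C_t$ acts as $b_t\otimes c^{\otimes n}$ on $n$ particles. Finally $\|b_1\|\,\|c\|^n\leq1$ for all $n$, so $\|c\|\leq1$.
\end{proof}

We now define the three maps, in the reverse of the order in which they will be applied. For $\eps,R>0$ and a configuration $Z$, put $f_Z=R\sum_{x\in Z}1_{(x,x+\eps)}$. The \emph{cloud map} $J:\Gamma(K)\to\Gamma(K)\otimes\Gamma(\CC)=\Gamma(K\oplus\CC)$ is
$$
(J_t\xi)(Z)=\xi(Z)\otimes\coh(f_Z1_{(0,t)}).
$$
It is a regular transfer by dominated convergence. It satisfies \eqref{eq:sep}, since the clouds of a separated configuration in $(0,s)$ do not reach $s$.

\begin{lemma}\label{lem:cloud}
Suppose $\cO$ is an open set in $\cA(\Gamma(K))$ containing $\cF(K)$, and a tolerance is given. Then some cloud map $J$ meets the tolerance and satisfies $J^\#\cM(\Gamma(K\oplus\CC))\subset\cO$.
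\end{lemma}

\begin{proof}
Fix a rational $t$. Given $\eps$, choose a prime $r>t/\eps$, put $h=t/r$, and take a rational $\delta\in(0,h)$. Call the intervals $(ih,ih+\delta)$, $0\leq i<r$, the \emph{teeth}. Let $\sigma$ be the interval exchange which permutes the teeth cyclically and leaves the rest of $(0,t)$ in place. We use the same letter for its action on any product system. Then $\Pi_t=r^{-1}\sum_{j=0}^{r-1}\sigma^j$ is an orthogonal projection. We claim that for a given $\xi\in F_t\otimes\Gamma_t(K)$ the quantity
\begin{equation}\label{eq:detect}
\|\Pi_t(I\otimes J_t)\xi-(I\otimes J_tP_t)\xi\|
\end{equation}
is as small as we please if we take $\eps$ small, then $\delta$ small, and then $R$ large.

It is enough to consider $\xi=\zeta\otimes\eta$, with $\zeta,\eta$ unit vectors and either $\eta=\Omega$ or $\eta\perp\Omega$. If $\eta=\Omega$, then \eqref{eq:detect} is at most $\max_j\|\sigma^j\zeta-\zeta\|$. This tends to zero with $\delta$ by Lemma~\ref{lem:exchange}.

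Suppose $\eta\perp\Omega$. Let $Y$ be the set of nonempty $\eps$-separated configurations which miss the teeth. Then $\|\eta-1_Y\eta\|$ is small when $\eps$, and then $\delta$, are small. Take $Z\in Y$ and $0<y<\delta$. The function $i\mapsto f_Z(ih+y)$ on $\mathbb{Z}/r\mathbb{Z}$ takes only the values $0$ and $R$. It vanishes at $i=0$, because $Z$ misses the first tooth. It takes the value $R$, because each cloud lies in $(0,t)$ and has length $\eps>h$. As $r$ is prime, no nontrivial cyclic shift leaves this function invariant. Hence $\sigma^j$ moves $f_Z$ by at least $R\sqrt\delta$ in $L^2$ for $0<j<r$, while it fixes $Z$. By \eqref{eq:coh},
$$
|(J_t1_Y\eta,\sigma^jJ_t1_Y\eta)|\leq e^{-R^2\delta/2}\qquad(0<j<r).
$$
Consequently $\|\Pi_t(\zeta\otimes J_t1_Y\eta)\|^2\leq r^{-1}+e^{-R^2\delta/2}$. Since $r^{-1}<\eps/t$, the claim follows.

The same holds with $F'$ in place of $F$, and finitely many $t$ and $\xi$ can be treated at once. So there are cloud maps $J^n$ with $\eps_n\to0$, and projections $\Pi^n_t$, for which \eqref{eq:detect} tends to zero for all rational $t$ and all $\xi$, for both $F$ and $F'$. Suppose $C^n\in\cM(\Gamma(K\oplus\CC))$ and $C$ is a limit point of $(J^n)^\#C^n$. By Lemma~\ref{lem:usc}, $C\in\cM(\Gamma(K))$. From $C^n_t\Pi^n_t=\Pi^n_tC^n_t$ and \eqref{eq:detect} we obtain $C_t(I\otimes P_t)=(I\otimes P_t)C_t$. Thus $C\in\cF(K)$ by Lemma~\ref{lem:structure}. By compactness, $(J^n)^\#\cM(\Gamma(K\oplus\CC))\subset\cO$ for all large $n$, and for large $n$ the tolerance is met as well.
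\end{proof}

The other two maps depend on a continuous unitary representation $\pi$ of a topological group $G$ on a Hilbert space $H$. We allow $H=0$. A reader interested only in Theorem~\ref{thm:main} may assume $H=0$ throughout, in which case the operators $c^K$ below are identity operators.

A \emph{tensor space} over $H$ is a Hilbert space of the form $\bigoplus_{m\geq0}L_m\otimes H^{\otimes m}$. A contraction $a$ on $H$ acts on it as $\tilde a=\bigoplus_m I\otimes a^{\otimes m}$. Direct sums and finite tensor products of tensor spaces are again tensor spaces, compatibly with this action.

\begin{definition}
A \emph{splitting} is an isometry $W$ from $H$ into a tensor space such that $W\pi(g)=\widetilde{\pi(g)}W$ for all $g\in G$. For a contraction $a$ we put $W[a]=W^*\tilde aW$. The \emph{limit set} of a sequence of splittings $W_n$ is the set $\cS$ of all weak limit points of sequences $W_n[a_n]$ with $\|a_n\|\leq1$.
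\end{definition}

Fix such a sequence. Its limit set is the intersection over $N$ of the weak closures of $\{W_n[a]:n\geq N,\ \|a\|\leq1\}$, so it is nonempty and weakly compact.

A \emph{standard space} is a Hilbert space $K=(H\otimes A)\oplus B$, where $A$ and $B$ are Hilbert spaces. We call $B$ the neutral part. For $c\in\BB(H)$ put $c^K=(c\otimes I)\oplus I$. The group acts on $\Gamma_t(K)$ by $\Gamma_t(\pi(g)^K)$. Direct sums of standard spaces are standard, and a summand $\CC$ is always neutral. Define
\begin{align*}
\cT(K)&=\{b\otimes\Gamma(c^K):b\in\cM(\CC),\ c\in\cS\},\\
\cT'(K)&=\{b\otimes\Gamma(wc^K):b\in\cM(\CC),\ c\in\cS,\ w\in\CC,\ |w|\leq1\}.
\end{align*}

Suppose $K$ is standard, $\eps>0$, and $W:H\to\bigoplus_mL_m\otimes H^{\otimes m}$ is a splitting. Let $\nu$ be the unit vector $0\oplus1$ of $H\oplus\CC$. Embed $(L_0\otimes A)\oplus B$ isometrically in $L^2(\Delta_1(\eps))$, and embed $L_m\otimes A$ in $L^2(\Delta_{m+1}(\eps))$ for $m\geq1$. Apply $(W\otimes I_A)\oplus I_B$, then these embeddings, and then put $\nu\otimes\nu$ in front of the factors $H$. The result is an isometry
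$$
V:K\to\bigoplus_{m\geq0}L^2(\Delta_{m+1}(\eps))\otimes(H\oplus\CC)^{\otimes(m+2)}.
$$
We read $V$ as replacing a particle at $x$ by a cluster of $m+2$ particles at $x,x+y_1,\dots,x+y_{m+1}$, where $y\in\Delta_{m+1}(\eps)$.

Put $K'=(H\oplus\CC)\oplus K$. The \emph{cluster map} $J:\Gamma(K)\to\Gamma(K')$ is defined as follows. On the range of $Q^\eps_t$ it applies $V$ to every particle, with values in $\Gamma_t(H\oplus\CC)$. On the orthogonal complement it is the inclusion coming from the summand $K$ of $K'$.

In the first case, gaps within a cluster are smaller than $\eps$ and gaps between clusters are larger than $\eps$. So the clusters can be recovered from the new configuration, and the change of variables has Jacobian one. The two ranges are orthogonal, since the vacuum falls under the first case. Thus $J_t$ is an isometry. The transfer $J$ is regular because $Q^\eps_t$ is strongly continuous in $t$. It is $G$-equivariant and satisfies \eqref{eq:sep}.

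\begin{lemma}\label{lem:cluster}
Suppose $K$ is standard, $\cO$ is an open set containing $\cT'(K)$, and a tolerance is given. Then some cluster map $J$, built from one of the $W_n$, meets the tolerance and satisfies $J^\#\cF(K')\subset\cO$.
\end{lemma}

\begin{proof}
Suppose $c'$ is a contraction on $K'$. Let $a$ be its compression to the first summand $H$, and put $z=(\nu,c'\nu)$. The operator $\Gamma_t(c')$ does not move particles, so it acts cluster by cluster, and as the identity on the spaces $L^2(\Delta_{m+1}(\eps))$. Compressing its action on one cluster by $V$ gives $z^2W[a]^K$. Therefore
$$
Q^\eps_tJ_t^*\Gamma_t(c')J_tQ^\eps_t=Q^\eps_t\,\Gamma_t(z^2W[a]^K)\,Q^\eps_t .
$$
Let $J^n$ be built from $W_n$ and $\eps=1/n$. Since $Q^\eps_t\to I$ strongly, the formula shows that every limit point of a sequence $(J^n)^\#C^n$ with $C^n\in\cF(K')$ lies in $\cT'(K)$. By compactness, $J^n$ has the required properties for large $n$.
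\end{proof}

For $\lambda>0$ the \emph{background map} $J:\Gamma(K)\to\Gamma(K\oplus\CC)$ is
$$
J_t\xi=\xi\otimes\coh(\sqrt\lambda\,1_{(0,t)}).
$$
It is regular and equivariant, and its defect is zero.

\begin{lemma}\label{lem:background}
Suppose $K$ is standard and $\cO$ is an open set containing $\cT(K)$. Then $J^\#\cT'(K\oplus\CC)\subset\cO$ for all large $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:coh}, $J^\#$ takes $b\otimes\Gamma(wc^{K\oplus\CC})$ to the family
$$
e^{\lambda t(w-1)}b_t\otimes\Gamma_t(wc^K).
$$
Consider a sequence of such families with $\lambda_n\to\infty$, $w_n\to w$ and $c_n\to c$. If $w\neq1$, then $\operatorname{Re}w<1$, and the limit is $0\in\cT(K)$. Suppose $w=1$. The families $e^{\lambda_nt(w_n-1)}b^n_t$ belong to the compact set $\cM(\CC)$, so every limit point has the form $b\otimes\Gamma(c^K)$ and again lies in $\cT(K)$. The lemma follows by compactness.
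\end{proof}

By an \emph{elementary transfer} we mean a background map, followed by a cluster map built from one of the $W_n$, followed by a cloud map. Elementary transfers are regular and equivariant.

\begin{proposition}\label{prop:step}
Suppose $K$ is standard, $\cO$ is an open set containing $\cT(K)$, and $(\Phi,\eta)$ is a tolerance. Then there are a standard space $\widehat K$ and an elementary transfer $J:\Gamma(K)\to\Gamma(\widehat K)$ which meets the tolerance and satisfies $J^\#\cM(\Gamma(\widehat K))\subset\cO$.
\end{proposition}

\begin{proof}
Choose a background map $J'$ by Lemma~\ref{lem:background}. Then $\cO'=(J'^\#)^{-1}\cO$ is open and contains $\cT'(K\oplus\CC)$. Choose a cluster map $J''$ by Lemma~\ref{lem:cluster}, for $\cO'$ and $(J'\Phi,\eta/2)$. Choose a cloud map $J'''$ by Lemma~\ref{lem:cloud}, for $(J''^\#)^{-1}\cO'$ and $(J''J'\Phi,\eta/2)$. By \eqref{eq:chain}, $J=J'''J''J'$ meets the tolerance.
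\end{proof}

We record one property that is immediate from the definitions. Suppose $H_0\subset H$ is a closed subspace which every $W_n$ maps into $\bigoplus_mL_m\otimes H_0^{\otimes m}$. Then every elementary transfer satisfies
\begin{equation}\label{eq:sub}
J_t\,\Gamma_t\big((H_0\otimes A)\oplus B\big)\subset\Gamma_t\big((H_0\otimes\widehat A)\oplus\widehat B\big).
\end{equation}
The case $H_0=0$ says that neutral particles give rise only to neutral particles.

\section{A Limit of Type I Product Systems}\label{sec:limit}

We keep the representation $\pi$, the splittings $W_n$ and their limit set $\cS$.

\begin{theorem}\label{thm:limit}
Suppose $F^1,F^2,\dots$ are product systems. Then there are standard spaces $K_1=H\oplus\CC,K_2,\dots$ and elementary transfers $J^k:\Gamma(K_k)\to\Gamma(K_{k+1})$ with the following properties. Let $E_t$ be the inductive limit of the Hilbert spaces $\Gamma_t(K_k)$, with canonical isometries $\iota^k_t:\Gamma_t(K_k)\to E_t$.
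\begin{enumerate}
\item The spaces $E_t$ form a product system $E$, and $G$ acts on $E$ by automorphisms $\rho(g)$ with $\rho_t(g)\iota^k_t=\iota^k_t\Gamma_t(\pi(g)^{K_k})$.
\item For every contractive morphism $C:F^i\otimes E\to F^j\otimes E$ there are an infinite set $\Lambda$ of integers and elements $c_k\in\cS$, $k\in\Lambda$, such that for every rational $t$ the operators
$$
X^k_t=\iota^k_t\,\Gamma_t(c_k^{K_k})\,(\iota^k_t)^*
$$
converge weakly along $\Lambda$ to an operator $X_t$, and $C_t=b_t\otimes X_t$ for a contraction $b_t:F^i_t\to F^j_t$. Each $X_t$ is the identity on the infinite-dimensional subspace $\iota^1_t\Gamma_t(\CC)$.
\item No $F^i\otimes E$ has a unit.
\end{enumerate}
\end{theorem}

\begin{proof}
Assign to each stage $k$ a pair $(F,F')=(F^i,F^j)$, in such a way that every pair is used infinitely often. At stage $k$ the symbols $\cA$, $\cM$ and $\cT$ refer to this pair. Enumerate the positive rationals, and fix orthonormal bases of the spaces $F^i_t$ for rational $t$. Write $J^{k,l}=J^{k-1}\cdots J^l$, with $J^{k,k}$ the identity.

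\emph{Choice of the transfers.} Suppose $K_1,\dots,K_k$ have been chosen, and with them orthonormal bases $(u^l_a)_a$ of $\Gamma_\infty(K_l)$. Let $\cE_k$ be the finite set of continuous sections
$$
v(t)=J^{k,l}_tp_tu^l_a\in\Gamma_t(K_k),\qquad l,a\leq k .
$$
Let $\cO_k$ be the set of $C\in\cA(\Gamma(K_k))$ for which there is a $T\in\cT(K_k)$ with
$$
|(\zeta'\otimes v'(t),(C_t-T_t)\,\zeta\otimes v(t))|<1/k
$$
for the first $k$ rationals $t$, for all $v,v'\in\cE_k$, and for $\zeta,\zeta'$ among the first $k$ basis vectors of $F_t$ and $F_t'$. This set is open and contains $\cT(K_k)$.

Suppose that each earlier stage $l<k$ has also produced a finite tolerance $(\Phi_l,\eta_l)$ on $\Gamma(K_{l+1})$. By Proposition~\ref{prop:step} we can choose $J^k$ so that:
\begin{enumerate}
\item[(a)] $\|(\partial_{s,t}J^k)\xi\|\leq2^{-k}$ whenever $s,t\in[1/k,k]$ and $\xi$ is $v(s)\otimes v'(t)$ or $U_{s,t}^*v(s+t)$, with $v,v'\in\cE_k$;
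\item[(b)] $J^k$ meets $(J^{k,l+1}\Phi_l,\,2^{-k}\eta_l)$ for every $l<k$;
\item[(c)] $(J^k)^\#\cM(\Gamma(K_{k+1}))\subset\cO_k$.
\end{enumerate}
The triples in (a) form a compact set, because $(s,t)\mapsto U_{s,t}^*p_{s+t}$ is strongly continuous.

We complete the stage by choosing a finite tolerance $(\Phi_k,\eta_k)$ on $\Gamma(K_{k+1})$ such that:
\begin{enumerate}
\item[(d)] if a transfer $\iota$ from $\Gamma(K_{k+1})$ to any product system $D$ meets $(\Phi_k,\eta_k)$, then $(J^k)^\#\iota^\#\cM(D)\subset\cO_k$.
\end{enumerate}
To see that this is possible, let $\cO$ be the inverse image of $\cO_k$ under $(J^k)^\#$. It is open, and by (c) it contains $\cM(\Gamma(K_{k+1}))$. If no finite tolerance worked, there would be transfers $\iota^n$ satisfying the hypothesis of Lemma~\ref{lem:usc}, and multiplicative families $C^n$, with $(\iota^n)^\#C^n\notin\cO$. A limit point would contradict that lemma.

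\emph{The product.} The sections $\iota^k_tv(t)$, for $v\in\cE_k$ and $k\geq1$, are total in every $E_t$, and their inner products are continuous in $t$. They make $E$ a measurable field of infinite-dimensional Hilbert spaces. Define contractions
$$
M^k_{s,t}=\iota^k_{s+t}\,U_{s,t}\,(\iota^k_s\otimes\iota^k_t)^*:E_s\otimes E_t\to E_{s+t}.
$$
For $\xi\in\Gamma_s(K_k)\otimes\Gamma_t(K_k)$ and $\eta\in\Gamma_{s+t}(K_k)$, the relation $\iota^k=\iota^{k+1}J^k$ gives
\begin{equation}\label{eq:cauchy}
\begin{aligned}
\|(M^{k+1}_{s,t}-M^k_{s,t})(\iota^k_s\otimes\iota^k_t)\xi\|&=\|(\partial_{s,t}J^k)\xi\|,\\
\|(M^{k+1}_{s,t}-M^k_{s,t})^*\iota^k_{s+t}\eta\|&=\|(\partial_{s,t}J^k)U_{s,t}^*\eta\|.
\end{aligned}
\end{equation}
We have $J^k\cE_k\subset\cE_{k+1}$. So by (a), for all $s,t>0$, both $M^k_{s,t}$ and its adjoint converge strongly. Their initial and final projections increase to $I$. Hence the limit $M_{s,t}$ is unitary.

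For each $k$ we have
$$
M^k_{r+s,t}(M^k_{r,s}\otimes I)=M^k_{r,s+t}(I\otimes M^k_{s,t}),
$$
since both sides are the threefold product of $\Gamma(K_k)$ transported by $\iota^k$. Thus $M$ is associative. Its matrix coefficients with respect to our sections are pointwise limits of continuous functions of $(s,t)$, so it is measurable. This makes $E$ a product system.

The $J^k$ are equivariant, so the formula in (1) defines unitaries $\rho_t(g)$. Their matrix coefficients with respect to our sections are continuous in $t$. They are compatible with every $M^k$, and therefore with $M$. This proves (1).

\emph{Morphisms.} Suppose $(s,t,\xi)\in\Phi_k$. By \eqref{eq:cauchy} and (b),
$$
\|(\partial_{s,t}\iota^{k+1})\xi\|=\|(M^{k+1}_{s,t}-M_{s,t})(\iota^{k+1}_s\otimes\iota^{k+1}_t)\xi\|\leq\sum_{l>k}2^{-l}\eta_k\leq\eta_k .
$$
By (d), $(\iota^k)^\#\cM(E)\subset\cO_k$.

Now let $C$ be as in (2). At each of the infinitely many stages $k$ assigned to $(F^i,F^j)$ we have $(\iota^k)^\#C\in\cO_k$. Choose $T=b^k\otimes\Gamma(c_k^{K_k})$ as in the definition of $\cO_k$. Along these stages $b^k_t\otimes X^k_t\to C_t$ weakly for every rational $t$, since the operators are contractions and the matrix coefficients converge on total sets. Pass to a subsequence along which $b^k_t$ and $X^k_t$ converge weakly for all rational $t$. Then $C_t=b_t\otimes X_t$. By \eqref{eq:sub} with $H_0=0$, every $X^k_t$ is the identity on $\iota^1_t\Gamma_t(\CC)$. This proves (2).

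In particular $C_1$ is zero or has infinite rank. If $F^i\otimes E$ had a unit $u$, the projections onto $\CC u_t$ would form a contractive morphism of rank one. This proves (3).
\end{proof}

\section{Local Cocycles}\label{sec:cocycles}

We begin with the main result.

\begin{theorem}\label{thm:main}
Suppose $\alpha^1,\alpha^2,\dots$ are E$_0$-semigroups. Then there is an E$_0$-semigroup $\beta$ of type III with the following properties.
\begin{enumerate}
\item Each $\alpha^i\otimes\beta$ is of type III.
\item The local cocycles of $\alpha^i\otimes\beta$ are exactly the families $C(t)\otimes I$, where $C$ is a local cocycle of $\alpha^i$. In particular $\alpha^i$ and $\alpha^i\otimes\beta$ have the same gauge group.
\item $\alpha^i\otimes\beta$ is cocycle conjugate to $\alpha^j\otimes\beta$ if and only if $\alpha^i$ is cocycle conjugate to $\alpha^j$.
\end{enumerate}
\end{theorem}

\begin{proof}
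Apply Theorem~\ref{thm:limit} with $H=0$ to the product systems $F^i$ of the $\alpha^i$, together with the trivial system. Let $\beta$ have product system $E$. Then $\beta$ and all the $\alpha^i\otimes\beta$ are of type III. Since $H=0$, we have $X^k_t=\iota^k_t(\iota^k_t)^*\to I$. By rescaling and Lemma~\ref{lem:rational}, every morphism $F^i\otimes E\to F^j\otimes E$ equals $b\otimes I$ for a morphism $b:F^i\to F^j$.

Applied to isomorphisms, this gives (3). Applied with $i=j$, it shows that a local cocycle of $\alpha^i\otimes\beta$ has the form $C(t)\otimes I$, where $C(t)$ commutes with the range of $\alpha^i_t$. Continuity and the cocycle identity pass to $C$. The converse in (2) is clear.
\end{proof}

\begin{corollary}\label{cor:rigid}
There are uncountably many pairwise non cocycle conjugate E$_0$-semigroups of type III whose only local cocycles are $e^{zt}I$, $z\in\CC$.
\end{corollary}

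\begin{proof}
Suppose we are given a countable, possibly empty, list of such semigroups. Apply Theorem~\ref{thm:main} to this list together with the identity semigroup. The resulting $\beta$ has only scalar local cocycles, and so does $\alpha\otimes\beta$ for every $\alpha$ in the list. The product system $E\otimes E$ of $\beta\otimes\beta$ has the flip as a non-scalar automorphism. So $\beta$ is not cocycle conjugate to any member of the list.
\end{proof}

To realize a prescribed group we need splittings with a small limit set. The following inequality will be used twice. If $z_1,\dots,z_r$ lie in the closed unit disc, then
\begin{equation}\label{eq:disc}
\Big|\frac{1+z_1+\dots+z_r}{r+1}\Big|\geq1-\eta\quad\Longrightarrow\quad|1-z_i|^2\leq4(r+1)\eta\ \text{ for all }i.
\end{equation}
Indeed $|1+z_i|\geq2-(r+1)\eta$, while $|1-z_i|^2+|1+z_i|^2\leq4$.

\begin{lemma}\label{lem:lc}
Suppose $G$ is a second countable locally compact group and $\pi$ is its left regular representation on $H=L^2(G)$. Then there is a sequence of splittings whose limit set is contained in $\{s\pi(g):0\leq s\leq1,\ g\in G\}$.
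\end{lemma}

\begin{proof}
Suppose $Q\subset G$ is compact, $\Sigma$ is a compact set of unit vectors in $H$, and $\gamma>0$. We first construct a splitting $V$ such that every contraction $a$ satisfies at least one of the following:
\begin{enumerate}
\item[(i)] $\|1_QV[a]1_Q\|\leq\gamma$;
\item[(ii)] for some $g\in G$, $\|a\xi-\pi(g)\xi\|\leq\gamma$ for all $\xi\in\Sigma$.
\end{enumerate}
Choose unit vectors $\psi_1,\dots,\psi_r$ forming a $\gamma/4$-net of the compact set $\pi(Q^{-1})\Sigma$. In the tensor space $\mathcal V=\CC\oplus H^{\oplus r}$ consider the unit vectors
$$
\Psi_y=(r+1)^{-1/2}\big(1\oplus\pi(y)\psi_1\oplus\dots\oplus\pi(y)\psi_r\big),\qquad y\in G.
$$
Define $V:H\to H\otimes\mathcal V^{\otimes m}$ by $(V\xi)(y)=\xi(y)\Psi_y^{\otimes m}$, where $m$ will be fixed shortly. This is a splitting, because $\widetilde{\pi(g)}\Psi_y=\Psi_{gy}$.

Put $\kappa(y',y)=(\Psi_{y'},\tilde a\Psi_y)$. By \eqref{eq:disc} there is an $\eta\in(0,1)$, depending only on $r$ and $\gamma$, such that $|\kappa(y',y)|>1-\eta$ implies $\|a\pi(y)\psi_i-\pi(y')\psi_i\|\leq\gamma/2$ for all $i$. If this happens for some $y,y'\in Q$, then (ii) holds with $g=y'y^{-1}$.

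Suppose instead that $|\kappa|\leq1-\eta$ on $Q\times Q$. Let $S:H\to H\otimes\mathcal V$ be given by $(S\xi)(y)=\xi(y)\Psi_y$, and put $\Theta(x)=S^*(x\otimes\tilde a)S$. Then $V[a]=\Theta^m(a)$, and $\Theta$ is an $L^\infty(G)$-bimodule map. Partition $Q$ into Borel sets $Q_1,\dots,Q_N$, with points $y_i\in Q_i$, so that $\|\Psi_y-\Psi_{y_i}\|\leq\eta/4$ on $Q_i$. On $1_{Q_i}\BB(H)1_{Q_j}$ the map $\Theta$ differs in norm by at most $\eta/2$ from multiplication by the number $\kappa(y_i,y_j)$. Therefore
$$
\|1_QV[a]1_Q\|\leq N^2(1-\eta/2)^m .
$$
Neither $N$ nor $\eta$ depends on $a$, so (i) holds for a suitable fixed $m$.

Now take a total sequence of compactly supported unit vectors in $H$. Given $n$, let $\Xi$ consist of the first $n$ of them, and let $Q$ be a compact set containing their supports. We choose splittings $V_1,\dots,V_n$ as above, one after another, with $\gamma\leq1/n$. For $V_j$ we take $\Sigma$ so large and $\gamma$ so small that (ii) implies
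$$
\|(\tilde a-\widetilde{\pi(g)})V_i\xi\|\leq1/n\qquad(i<j,\ \xi\in\Xi).
$$
This is possible because each $V_i\xi$ can be approximated by a finite sum of elementary tensors. The inequality gives $\|V_i[a]\xi-\pi(g)\xi\|\leq1/n$.

Put $W_n=n^{-1/2}(V_1\oplus\dots\oplus V_n)$, so that $W_n[a]$ is the average of the $V_j[a]$. Given $a$, let $j$ be the largest index for which (i) fails, and let $g$ be provided by (ii). If there is no such index, put $j=1$ and take any $g$. The terms before $j$ are close to $\pi(g)$, and the terms after $j$ are small. Precisely,
$$
\Big|\Big(\xi',\Big(W_n[a]-\frac{j-1}{n}\pi(g)\Big)\xi\Big)\Big|\leq\frac2n\qquad(\xi,\xi'\in\Xi).
$$
The set $\{s\pi(g)\}$ is weakly closed, since $\pi(g)\to0$ weakly as $g\to\infty$. The lemma follows.
\end{proof}

Next let $G$ be a closed subgroup of the group $S_\infty$ of all permutations of $\{1,2,\dots\}$. Let $\pi$ be its permutation representation on the Hilbert space $H$ with orthonormal basis $\delta_x$, where $x=(x_1,\dots,x_r)$ runs over the nonempty finite sequences of positive integers. Let $H_l$ be the closed span of the $\delta_x$ with all $x_i\leq l$.

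\begin{lemma}\label{lem:perm}
In this situation there is a sequence of splittings whose limit set $\cS$ has the following property. If $c\in\cS$ and $c\delta_{(1,\dots,l)}\neq0$, then there are $g\in G$ and a positive contraction $d$ with $c=\pi(g)d$ on $H_l$. Moreover, the image of $\delta_x$ under each splitting is a sum of tensors whose first factor in $H$ is $\delta_x$, and whose other factors in $H$ are among $\delta_x,\delta_{x_1},\dots,\delta_{x_r}$.
\end{lemma}

\begin{proof}
For $x$ of length $r$ put
$$
\Psi_x=(r+2)^{-1/2}(1\oplus\delta_x\oplus\delta_{x_1}\oplus\dots\oplus\delta_{x_r})\in\CC\oplus H^{\oplus(r+1)}.
$$
Let $V_m\delta_x=\delta_x\otimes\Psi_x^{\otimes m}$, where different $G$-orbits are sent into different direct summands of the tensor space. This is a splitting. Write $a_{yx}=(\delta_y,a\delta_x)$. The entry $V_m[a]_{yx}$ vanishes unless $y\in Gx$. In that case it equals $a_{yx}\kappa^m$, where
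$$
\kappa=\frac{1+a_{yx}+a_{y_1x_1}+\dots+a_{y_rx_r}}{r+2}.
$$
Given $n$, use \eqref{eq:disc} to choose integers $1=m_0<m_1<\dots<m_n$ with the following property: if $r\leq n$ and $|\kappa|^{m_j}>1/n$, then $a_{yx}$ and all the $a_{y_ix_i}$ are within $1/(nm_{j-1})$ of $1$. Put $W_n=n^{-1/2}(V_{m_1}\oplus\dots\oplus V_{m_n})$.

Suppose $r\leq n$ and $y\in Gx$. If $|\kappa|^{m_j}\leq1/n$ for all $j\geq1$, then $|W_n[a]_{yx}|\leq1/n$. Otherwise let $j$ be the largest index for which this fails. Then $|\kappa^{m_i}-1|\leq1/n$ for $i<j$. So $W_n[a]_{yx}$ is within $3/n$ of $(j-1)/n$, and all the $a_{y_ix_i}$ are within $1/n$ of $1$.

Now let $c$ be the weak limit of a subsequence of $W_n[a_n]$. We may assume that $a_n$ converges weakly along it to a contraction $a$. By the last paragraph, every entry $c_{yx}$ lies in $[0,1]$, and $c_{yx}\neq0$ implies that $y\in Gx$ and $a_{y_ix_i}=1$ for all $i$. If $c\delta_{(1,\dots,l)}\neq0$, we obtain $g\in G$ with $a_{g(i),i}=1$ for $i\leq l$. A column of a contraction contains at most one entry equal to $1$. Hence $c\delta_x=c_{gx,x}\delta_{gx}$ whenever $\delta_x\in H_l$. We take $d$ diagonal, with entries $c_{gx,x}$.
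\end{proof}

\begin{theorem}\label{thm:groups}
Suppose $G$ is a second countable locally compact group or a closed subgroup of $S_\infty$, and $\alpha$ is an E$_0$-semigroup. Then there is an E$_0$-semigroup $\beta$ of type III whose gauge group is the direct product of the scalar cocycles and $G$, and whose reduced gauge group is isomorphic to $G$ as a topological group. Furthermore, $\alpha\otimes\beta$ is of type III, and its gauge group is the direct product of the gauge group of $\alpha$ and $G$.
\end{theorem}

\begin{proof}
Take $\pi$ and the splittings from Lemma~\ref{lem:lc} or Lemma~\ref{lem:perm}. In the locally compact case put $H_l=H$ for all $l$. In both cases $\pi$ is a homeomorphism of $G$ onto a closed subgroup of the unitary group of $H$, and \eqref{eq:sub} holds for each $H_l$. Apply Theorem~\ref{thm:limit} to the trivial system and the product system of $\alpha$, and let $\beta$ have product system $E$.

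Let $F$ be either of these two systems, and let $\theta$ be an automorphism of $F\otimes E$. Write $\theta_t=b_t\otimes X_t$ for rational $t$ as in Theorem~\ref{thm:limit}. Both factors are contractions, so both are unitary. Contractions which converge weakly to a unitary converge strongly, so $X^k_t\to X_t$ strongly along $\Lambda$.

We claim that, for large $k\in\Lambda$, there are $g_k\in G$, positive contractions $d_k$ and integers $l_k\to\infty$ with
$$
c_k=\pi(g_k)d_k\quad\text{on }H_{l_k}.
$$
In the locally compact case this is Lemma~\ref{lem:lc}. In the other case fix $l$, put $x=(1,\dots,l)$, and let $\xi\in\Gamma_1(K_1)$ be a nonzero one-particle vector with internal state $\delta_x$. The background and cloud maps keep every existing particle. A cluster map either keeps a particle with internal state in $\delta_x\otimes A$, or replaces it by a cluster containing a particle of this kind. So $J^{k,1}_1\xi$ always contains such a particle, and it is annihilated by $\Gamma_1(c_k^{K_k})$ if $c_k\delta_x=0$. But $X^k_1\iota^1_1\xi\to X_1\iota^1_1\xi\neq0$. Hence $c_k\delta_x\neq0$ for all large $k\in\Lambda$. Since $l$ was arbitrary, the claim follows from Lemma~\ref{lem:perm}.

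Consider the positive contractions $D^k_t=\iota^k_t\Gamma_t(d_k^{K_k})(\iota^k_t)^*$. Write $K_j=(H\otimes A_j)\oplus B_j$. The union over $j$ and $l$ of the subspaces $\iota^j_t\Gamma_t((H_l\otimes A_j)\oplus B_j)$ is dense in $E_t$. For $\xi$ in this union and $k$ large, \eqref{eq:sub} and the claim give
$$
X^k_t\xi=\rho_t(g_k)D^k_t\xi .
$$
So $\|D^k_t\xi\|\to\|\xi\|$, and therefore
$$
\|\xi-D^k_t\xi\|^2\leq\|\xi\|^2-\|D^k_t\xi\|^2\to0 .
$$
It follows that $\rho_t(g_k)$ converges strongly to the unitary $X_t$, for every rational $t$.

The representation $\rho_1$ contains a copy of $\pi$, in the one-particle space of $\Gamma_1(K_1)$. Hence $\pi(g_k)$ converges strongly to a unitary, and so $g_k$ converges to some $g\in G$. Thus $X_t=\rho_t(g)$ for rational $t$. Lemma~\ref{lem:rational}, applied to $\theta\,(I\otimes\rho(g))^{-1}$, shows that $\theta=b\otimes\rho(g)$ for an automorphism $b$ of $F$.

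Finally, $\rho_1$ is continuous and contains both $\pi$ and the trivial representation. So $b$ and $g$ are uniquely determined by $\theta$, and $\rho_1$ induces a topological embedding of $G$ in the projective unitary group of $E_1$.
\end{proof}

We end with a group that does not occur. Let $\mathrm O_\infty$ be the group of all orthogonal operators on real $\ell^2$, with the strong operator topology. We use the theorem of Kirillov and Olshanski that every continuous unitary representation of $\mathrm O_\infty$ on a separable Hilbert space is a direct sum of subrepresentations of the tensor powers $(\ell^2_\CC)^{\otimes m}$, $m\geq0$ (see \cite[Sections 3 and 4]{Ne}).

\begin{theorem}\label{thm:orth}
No E$_0$-semigroup has reduced gauge group isomorphic to $\mathrm O_\infty$ as a topological group.
\end{theorem}

\begin{proof}
Suppose $E$ is the product system of such a semigroup. Let $\tau_t$ be the representation $\theta\mapsto\theta_t\otimes\overline{\theta_t}$ of $\mathrm O_\infty$ on $E_t\otimes\overline{E_t}$. Let $g_n\in\mathrm O_\infty$ be the rotation by the angle $\pi/3$ in each of the coordinate planes $(i,n+i)$, $i\leq n$. Then $g_n\to\frac12I$ weakly. By the theorem just quoted, $\tau_t(g_n)$ converges weakly to an operator $R_t$ which equals $2^{-m}$ on the summands of degree $m$. This operator is positive and injective, and it commutes with $\tau_t$. As a limit of measurable multiplicative families, $R$ is measurable and multiplicative.

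Let $\theta^n$ be automorphisms representing $g_n$. For fixed $t$, let $C$ be a weak limit point of $\theta^n_t$. Then $R_t=C\otimes\overline C$. Taking absolute values, we get
$$
R_t=B_t\otimes\overline{B_t}
$$
with $B_t=|C|$. This equation has only one positive solution $B_t$. By uniqueness, $B_{s+t}=B_s\otimes B_t$, and $B_t$ commutes with $\theta_t$ for every automorphism $\theta$. The family $B$ is measurable, by polarization and the identity $(x,B_tx)^2=(x\otimes\bar x,R_t\,x\otimes\bar x)$.

Each $B_t$ is injective, so for $r\in\RR$ the unitaries $B_t^{ir}$ form a central automorphism of $E$. We obtain a homomorphism from $\RR$ to the center $\{\pm I\}$ of $\mathrm O_\infty$, and any such homomorphism is trivial. Hence every $B_t$ is scalar, and $R_t=2^{-m(t)}I$ for integers $m(t)\geq0$. Since $m(1)=k\,m(1/k)$ for all $k$, we have $m(1)=0$. Then $\tau_1$ is trivial. This is impossible, because $\tau_1$ is faithful.
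\end{proof}

\section{Conclusion}

The absence of units places no restriction on the gauge group. By Theorem~\ref{thm:main}, the local cocycles of any E$_0$-semigroup, with their products, adjoints and order, are reproduced exactly by an E$_0$-semigroup of type III. The same is therefore true of the lattice of product subsystems, and of the ordered set of dominated completely positive semigroups. For example, the gauge groups of the CCR flows all occur in type III, as do those of the semigroups in \cite{APP,JM,MP,T3}. So the local cocycles, taken by themselves, can never certify that a semigroup is spatial. Liebscher \cite{Li} showed that the classification of type III product systems reduces to that of type II$_0$. Part (3) of Theorem~\ref{thm:main} gives a reduction in the opposite direction for every countable family. The semigroup $\beta$ has to depend on the family, since $\beta\otimes\beta$ always carries the flip.

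At one extreme, the semigroups of Corollary~\ref{cor:rigid} have no gauge symmetry beyond the scalars, and their product systems have no proper nonzero subsystems. At the other, Theorem~\ref{thm:groups} realizes all second countable locally compact groups and the automorphism groups of all countable structures, and by iteration their finite direct products.

Two questions are not settled here. We have no intrinsic description of the class of reduced gauge groups. We have shown that it is the same for type III as for all E$_0$-semigroups, that it contains the groups just named, and that it omits $\mathrm O_\infty$. Also, our method builds new semigroups rather than analyzing given ones. It does not compute the gauge groups of the particular families in \cite{Iz}, nor decide which translations of the units are implemented in the examples of \cite{MP}.

\end{document}
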